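\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RR}{\mathcal R}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\dk}{disk}

\title{Optimal Reconstruction of Quadtrees and\\ Delaunay Triangulations of Imprecise Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\RR=\{R_1,\dots,R_n\}$ be regions that we may preprocess, each containing one unknown point. Van der Hoog, Kostitsyna, L\"offler and Speckmann showed that, for unit balls, a quadtree with constantly many points per leaf can be reconstructed in time proportional to the \emph{ambiguity} of $\RR$, which may be far below $n$. We reconstruct the exact compressed quadtree, with one point per leaf, for arbitrary regions of constant complexity in any fixed dimension. The reconstruction time is optimal up to a constant factor for every individual family $\RR$, including those for which it is sublinear. For fat convex regions, in particular for balls of arbitrary radii, preprocessing takes $O(n\log n)$ time and linear space. For other regions it takes $O(n^{1+\varepsilon})$ time and space.

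The same authors asked whether sublinear reconstruction extends to Delaunay triangulations. We show that it does for arbitrarily overlapping segments and polygons of constant size. After polynomial preprocessing, we turn a stored triangulation into the true one in $O(1+D+\log N)$ time. Here $N$ is the number of possible Delaunay triangulations and $D$ is the largest difference between two of them. For every $\RR$, this is optimal among algorithms that update a stored triangulation.
\end{abstract}

\section{Introduction}

We often know roughly where the points of a data set lie long before we learn their coordinates. If this knowledge nearly determines a proximity structure, then little work should remain once the coordinates arrive, and most of them should not have to be read at all. We determine how much work remains for quadtrees and Delaunay triangulations.

\paragraph{Preprocessing model.}
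We use the model of Held and Mitchell~\cite{HM} and L\"offler and Snoeyink~\cite{LS}. A \emph{realization} of $\RR$ is a sequence $X=(x_1,\dots,x_n)$ with $x_i\in R_i$. The preprocessing phase sees only $\RR$ and builds a structure $\Xi$. The reconstruction phase may read any $x_i$ in constant time. Following~\cite{HKLS}, it modifies $\Xi$ in place and returns a pointer to the result, so it can take sublinear time. An algorithm is \emph{universally optimal} if, for every $\RR$, its worst-case time over the realizations of $\RR$ is within a constant factor of that of any algorithm tailored to $\RR$.

\paragraph{Ambiguity.}
Buchin et al.~\cite{BLMM} reconstruct Delaunay triangulations, by way of quadtrees, in $O(n\log(k+1))$ time for fat planar regions of ply $k$. Van der Hoog et al.~\cite{HKLS} refined the ply to the ambiguity $A(\RR)=\min_\pi\sum_i\log|\Gamma_i^\pi|$. Here $\pi$ ranges over the orderings of $\RR$, and $\Gamma^\pi_i$ consists of $R_i$ and the earlier regions that meet it. After $O(n\log n)$ preprocessing they sort points in intervals in $O(A(\RR))$ time. For unit balls they obtain, within the same bounds, a \emph{deflated} quadtree, which has $O(1)$ points per leaf. They also observe that $O(A(\RR))$ time is unattainable for exact quadtrees, and for disks of different radii. They leave sublinear reconstruction of Delaunay triangulations open.

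Later sublinear results concern other structures. Universally optimal algorithms are known for Pareto fronts of disjoint rectangles~\cite{Pareto} and overlapping unit squares~\cite{Pareto26}, and for convex hulls of unit disks of constant ply~\cite{LR}. For convex hulls of overlapping polygons, de Berg et al.~\cite{Hull} come within a polylogarithmic factor of optimal.

\paragraph{Quadtrees for arbitrary regions.}
We show that the cost of reconstructing the exact compressed quadtree is
\[
\Theta(1+\mu+\log N_Q).
\]
Here $N_Q$ is the number of possible shapes of the tree, and $\mu$ is the largest number of disjoint pairs of regions whose smallest enclosing cells are nested (Theorems~\ref{thm:lower} and~\ref{thm:quad}). The regions may have any sizes and any overlap, and they may be thin or disconnected. For fat convex regions we keep the preprocessing bounds of~\cite{HKLS}. The $O(A(\RR))$ bound for deflated quadtrees of unit balls follows as a special case.

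\paragraph{Sublinear Delaunay reconstruction.}
For segments and polygons of constant size, which include $L_1$ and $L_\infty$ disks of arbitrary radii, we show that the cost of updating a stored triangulation is
\[
\Theta(1+D+\log N)
\]
(Theorems~\ref{thm:lower} and~\ref{thm:del}). There is no additive term $n$. The main difficulty is that a point we have to read may have many neighbors that we cannot afford to read.

\paragraph{Techniques.}
Giving each point its own search structure over shared buckets is the idea behind self-improving sorting~\cite{ACCLMS}. For fat regions we use a guarding quadtree as in~\cite{BLMM} and a balanced hierarchy as in~\cite{AMNSW}. We leave a large subfamily unread, as~\cite{HKLS} does. Section~\ref{sec:del} uses the greedy argument for submodular maximization~\cite{FNW} and a random assignment in the style of color-coding~\cite{AYZ}.

\paragraph{Model of computation.}
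We use a real RAM that solves polynomial equations of constant degree. As is usual for aligned compressed quadtrees~\cite{HP}, it can find in constant time the smallest dyadic cell containing two points, and the dyadic cell of a given scale containing a point. Real numbers cannot be turned into addresses, so the combinatorial output depends on $X$ only through binary branches. Regions are compact semialgebraic subsets of $[0,1)^d$ of constant complexity. Implicit constants depend on $d$, on this complexity, on $\varepsilon$, and on the fatness where it is assumed. Logarithms are binary.

\section{Ambiguity}\label{sec:amb}

We first define the parameters that replace the ambiguity and show that they are lower bounds. We then relate the ambiguity itself to matchings, which gives a tool for Section~\ref{sec:del}.

\paragraph{Quadtrees.}
A \emph{cell} is a half-open dyadic cube. The inner nodes of the \emph{compressed quadtree} of $X$ are the cells that have points of $X$ in at least two children. An inner node stores its cell and has one \emph{slot} for each child cell. A slot points to the largest node in that child cell, if there is one. An extra slot, for the unit cube, holds the root. Each leaf stores the index of one point. To allow coincident points, we append the digits of $i$ to the address of $x_i$. This adds \emph{degenerate} cells of side zero, and makes each indexed point a cell of its own.

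Forgetting the stored cells leaves the \emph{shape} of the tree, and $N_Q$ is the number of shapes over all realizations. The \emph{bounding cell} of a region is the smallest cell that contains it. Join two regions if one bounding cell contains the other, and let $\mu$ be the size of a maximum matching in this graph.

\paragraph{Triangulations.}
A planar point set is \emph{generic} if no three of its points are collinear and no four are cocircular. For triangulations we consider only generic realizations. We add the point $x_0=\infty$, with $R_0=\{\infty\}$, and view $\DT(X)$ as a set of oriented triples of indices that triangulates the sphere. Let $N$ be the number of different sets $\DT(X)$, and put
\[
D=\max_{X,X'}|\DT(X)\setminus\DT(X')|,\qquad K=1+D+\log N .
\]
An \emph{update algorithm} stores one triangulation, along with any other data, and changes it into $\DT(X)$ by deleting and inserting triangles.

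\subsection{Lower bounds}

\begin{theorem}\label{thm:lower}
For every $\RR$, regardless of preprocessing, reconstructing the compressed quadtree takes $\Omega(1+\mu+\log N_Q)$ time in the worst case. Every update algorithm for the Delaunay triangulation takes $\Omega(K)$ time in the worst case.
\end{theorem}
\begin{proof}
The logarithmic terms follow by counting the leaves of the decision tree. Suppose that the bounding cell $c$ of $R_i$ contains $R_j$. Fix $x_j$ and move $x_i$ from one child of $c$ to another. This changes either the cell of the lowest common ancestor of $i$ and $j$, or the slot of that node which leads to $i$. So every run reads $x_i$ or $x_j$, which gives the term $\mu$. Finally, two triangulations at distance $D$ cannot both be reached from the stored one with fewer than $D/2$ changes.
\end{proof}

\subsection{Ambiguity and matchings}

The next proof combines the usual primal--dual process for vertex cover with an entropy bound. Sharper entropy bounds for matchings are known in bipartite graphs~\cite{Lelarge}, but a crude one suffices here.

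\begin{lemma}\label{lem:own}
Given a loopless multigraph, we can assign each edge to an endpoint, its \emph{owner}, in polynomial time so that the following holds. Let $v$ own $m_v$ edges. If a random subgraph contains each edge with probability at least $p$ and always has at most $Z$ matchings, then
\[
\sum_v\log(1+m_v)\le 256\,p^{-1}\log Z .
\]
\end{lemma}
\begin{proof}
Let $\delta=1/64$. Raise the weights $w_e$ of all unowned edges from zero at equal speed. When the total weight at a vertex reaches $\delta$, the vertex takes all its unowned edges. For a subgraph $G'$ put $\Psi(G')=\sum_{e\in G'}w_e\log(1/w_e)$.

Suppose that $v$ takes $m_v\ge1$ edges of weight $w$. Then $1+m_v\le1/w$, and the edges at $v$ have weight at most $w$ each and $\delta$ in total. Hence $\delta\log(1+m_v)\le\sum_{e\ni v}w_e\log(1/w_e)$. For the whole graph $G$ we get $\sum_v\log(1+m_v)\le128\,\Psi(G)$.

Fix a subgraph $G'$ with at most $Z$ matchings, and pick each of its edges $e$ independently with probability $w_e$. The picked set has entropy at least $\Psi(G')$. The picked edges that touch no other picked edge form a matching. An edge $e$ is picked but not in this matching with probability at most $w_e/32$. With $h$ the binary entropy function,
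\[
\Psi(G')\le\log Z+\sum_{e\in G'}h(w_e/32)\le\log Z+\tfrac12\Psi(G').
\]
The last step uses $h(t)\le t\log(\mathrm e/t)$ and $w_e\le1/2$. Averaging over the random subgraph gives $p\Psi(G)\le2\log Z$.
\end{proof}

\begin{corollary}
If the intersection graph of $\RR$ has $Z$ matchings, then $\log Z\le A(\RR)\le256\log Z$.
\end{corollary}
\begin{proof}
A matching is determined by letting each region name an earlier partner or itself, so $Z\le\prod_i|\Gamma_i^\pi|$. For the upper bound, list first the vertices that never reach weight $\delta$, and then the others in reverse order of reaching it. Then $|\Gamma_v^\pi|=1+m_v$.
\end{proof}

\section{Sorting}\label{sec:sort}

The \emph{Z-order} is the order in which a depth-first traversal of the cells meets the points. Two points can be compared in constant time. From a sorted list, the compressed quadtree is obtained in linear time, as the Cartesian tree of the smallest cells containing consecutive points~\cite{BET}.

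In this section we consider $m$ regions whose realizations have $N_Z$ different Z-orders, and we sort in $O(m+\log N_Z)$ time. A convex region is \emph{fat} if it contains a ball whose radius is a fixed fraction of its diameter. Single points count as fat.

\subsection{Rings}

A \emph{ring} is a cell, its \emph{outer cell}, from which at most one smaller cell has been removed. It consists of at most two intervals of the Z-order. Suppose that $M$ rings partition the cube and that $R_i$ meets at least $k_i$ of them. The Z-order and the number of points in each interval together determine the ring of every point. Therefore
\begin{equation}\label{eq:count}
\sum_i\log k_i\le\log N_Z+m+2M .
\end{equation}

The \emph{faces} of a finite family of cells are the nonempty sets obtained from a member by removing all members that it properly contains. The family is \emph{complete} if it contains the unit cube and, for any two disjoint members, the smallest cell containing both and all children of that cell. The faces of a complete family are rings. Any $r$ cells extend to a complete family of size $O(r)$ in $O(r\log r)$ time.

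\begin{lemma}\label{lem:split}
Let the faces of a complete family have nonnegative weights, and consider a ring of weight $w>0$ that is bounded by members of the family. In time linear in its number of faces, we can split it into $O(1)$ such rings, each of which is a single face or has weight at most $w/2$.
\end{lemma}
\begin{proof}
Let $c$ be a minimal member containing more than half the weight of the ring. Cut along $c$ and along the maximal members properly inside $c$. If the ring has a hole disjoint from $c$, cut also along the smallest cell containing $c$ and the hole, and along its children. Every part is a ring. It is the face of $c$, or lies in a member properly inside $c$, or is disjoint from $c$.
\end{proof}

A region other than a point is \emph{large} for a ring if it meets the ring and the side of the outer cell is at most twice the diameter of the region.

\begin{lemma}\label{lem:fat}
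Consider disjoint groups of fat convex regions, of sizes $t_1,t_2,\dots$, such that the regions of each group are large for a common ring. Then $\sum_jt_j\log t_j=O(m+\log N_Z)$.
\end{lemma}
\begin{proof}
Let the outer cell have side $r$; if it is degenerate, let $r>0$ be sufficiently small. Shrink a large region to diameter $r/2$ about one of its points in the cell. The copy lies in the region and contains a ball of radius $\Omega(r)$. So the interior of the region contains one of $O(1)$ grid points around the cell. Each group thus splits into $O(1)$ subgroups that have a common interior point. A subgroup of size $t$ realizes all $t!$ orders, independently of the other subgroups.
\end{proof}

\begin{lemma}\label{lem:locate}
Let a complete family have $M$ faces, of which $R_i$ meets $k_i$, and put $r=m+M$. After preprocessing, we can find the faces containing all $m$ points in $O(m+\sum_i\log k_i+\log N_Z)$ time. Preprocessing takes $O(r^{1+\varepsilon})$ time and space. For fat convex regions it takes $O(r\log r)$ time and $O(r)$ space.
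\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:split} recursively with unit weights. In the resulting hierarchy, a search from a node with $s$ faces takes $O(1+\log s)$ time.

For a general region, we descend the hierarchy and list the faces that it meets, giving up after $r^{\varepsilon/2}$ faces. If the list is complete, we locate $x_i$ by binary search among its Z-intervals. Otherwise we search from the root, in $O(\log r)=O(\log k_i)$ time.

For fat regions, call the maximal nodes with at most $s$ faces the \emph{$s$-pieces}. Nodes with between $2^js+1$ and $2^{j+1}s$ faces are disjoint, so there are $O(M/s)$ pieces for $s\le2M$. Let $s$ run through the powers of two, from $2^{\lceil\log M\rceil}$ down to $1$. Each region keeps the list of $s$-pieces that it meets, until it is \emph{stopped} by one of two rules.
\begin{enumerate}
\item[(a)] A region whose list has at least $s$ pieces stops.
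\item[(b)] While more than $\sqrt s$ unstopped regions are large for one piece, they all stop.
\end{enumerate}
A stopped region retains its list, which has at most $k_i$ entries. We locate its point by binary search in the list, followed by a descent in $O(1+\log s)$ time. Under rule (a) we have $s\le k_i$. Under rule (b), the terms $\log s$ sum to $O(m+\log N_Z)$ by Lemma~\ref{lem:fat}.

It remains to bound the lists. A region other than a point is covered by at most $2^d$ \emph{canonical} cells, of side at most twice its diameter. A piece that it meets without being large must meet one of these cells, and its outer cell properly contains that cell. The pieces are the faces of the family of cells used in the cuts so far, so this outer cell is the smallest member containing the canonical cell. Hence a region meets at most $2^d$ pieces for which it is not large.

After level $s$, rule (b) leaves $O(M/\sqrt s)$ entries in which an unstopped region is large. Each entry produces $O(1)$ entries at the next level. The lists therefore have total length $O(m+\sum_sM/\sqrt s)=O(r)$ at all times, and each level takes $O(r)$ time.
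\end{proof}

\subsection{Algorithm}

\begin{lemma}\label{lem:bucket}
Fix a constant $\theta\ge4$. In $O(m^{1+\varepsilon})$ time we can partition the cube into $B$ rings and find integers $k_i\ge1$ such that $R_i$ meets at least $k_i$ rings. With $\Lambda=\sum_i(1+\log k_i)$, we have $B\le1+c_d\Lambda/\theta$, where $c_d$ depends only on $d$. We can then sort any realization in $O(\Lambda)$ time.
\end{lemma}
\begin{proof}
Start with one ring. Whenever a region meets a ring in which it has no \emph{token}, it places one at a point of the intersection. Its $t$-th token has weight $1/t$. A region \emph{retires} after placing $\lceil m^{\varepsilon/2}\rceil$ tokens. While some ring has weight $w>\theta$, split it by Lemma~\ref{lem:split}, applied to the complete family generated by its cells and its tokens. All parts have weight at most $w/2$, since a face holds at most one token. Let $k_i$ be the final number of tokens of $R_i$. The total weight is at most $\Lambda$.

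A split lowers the sum of $\max(0,w-\theta/2)$ over all rings by at least $\theta/2$. A new token raises it by at most its weight. So there are at most $2\Lambda/\theta$ splits, which bounds $B$. Similarly, splitting a ring of weight $w$ lowers the sum of $w\log(1+w)$ by $\Omega(w)$, and a token of weight $t$ raises it by $O(t\log m)$. The split rings thus have total weight $O(m\log^2m)$. A ring of weight $w$ holds $O(wm^{\varepsilon/2})$ tokens, which gives the preprocessing time.

We sort the points of retired regions by mergesort, at cost $O(\log m)=O(\log k_i)$ each. Any other region meets exactly $k_i$ rings, and we find the interval containing its point by binary search. If a ring receives $t$ such points, their regions satisfy $\sum 1/k_i\le\theta$. By convexity, $t\log(t/\theta)\le\sum\log k_i$, so we can afford to sort each interval. Finally we concatenate the intervals and merge with the retired points.
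\end{proof}

\begin{theorem}\label{thm:sort}
After $O(m^{1+\varepsilon})$ preprocessing, any realization of $m$ regions can be sorted into Z-order in $O(m+\log N_Z)$ time. For fat convex regions, $O(m\log m)$ preprocessing time and $O(m)$ space suffice.
\end{theorem}
\begin{proof}
In general, use Lemma~\ref{lem:bucket} with $\theta\ge4c_d$. By~\eqref{eq:count}, $\Lambda\le\log N_Z+2m+2+\Lambda/2$.

For fat regions, take the complete family generated by all canonical cells and all one-point regions. It has $O(m)$ faces. By Lemma~\ref{lem:locate} and~\eqref{eq:count}, we can distribute the points over the faces in the stated time. A one-point region has a face to itself, and any other region is large for every face that it meets. So Lemma~\ref{lem:fat} pays for sorting within the faces.
\end{proof}

\section{Quadtrees}\label{sec:quad}

\paragraph{Preprocessing phase.}
We sort the bounding cells in depth-first order and find, in one scan, a maximal matching of nested pairs. The $m\le2\mu$ matched regions are \emph{active} and the others are \emph{passive}. Passive regions have disjoint bounding cells. The compressed quadtree $T$ of the passive points is therefore the same for all realizations, and we build it now.

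The cells of the inner nodes and slots of $T$ form a complete family. Each of its faces belongs to one slot: it is the cell of the slot, minus the cell of the inner node held there, if any. We prepare Lemma~\ref{lem:locate} for these faces and the active regions, and Theorem~\ref{thm:sort} for the active regions.

\paragraph{Reconstruction phase.}
We sort the active points and distribute them, in sorted order, over the faces. A slot that receives points has at most one old occupant. This is either an inner node, whose cell contains none of the received points, or a passive point, which we read. We insert the occupant into the sorted list as a single item, build the compressed quadtree of the list, and attach it to the slot.

\begin{theorem}\label{thm:quad}
For any $n$ regions, the compressed quadtree of a realization can be reconstructed in $O(1+\mu+\log N_Q)$ time, which is universally optimal. Preprocessing takes $O(n^{1+\varepsilon})$ time and space. For fat convex regions of arbitrary sizes it takes $O(n\log n)$ time and $O(n)$ space.
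\end{theorem}
\begin{proof}
All inner nodes of $T$ are nodes of the final tree, and the algorithm supplies exactly the part that is missing in each slot. Building and attaching these parts takes $O(m)$ time.

The final shape determines the Z-order of the active points, so $N_Z\le N_Q$. It also determines the face of each active point. Indeed, the inner nodes of $T$ are the lowest common ancestors of passive leaves, and the face belongs to the last slot of $T$ on the path to the point. So if the active region $R_i$ meets $k_i$ faces, then $\prod_ik_i\le N_Q$. The bounds now follow from Lemma~\ref{lem:locate} and Theorems~\ref{thm:sort} and~\ref{thm:lower}.
\end{proof}

\paragraph{Unit balls.}
To recover the bound of~\cite{HKLS}, let the regions be congruent balls, and let $S$ consist of those that meet another ball. In an optimal ordering at most $A(\RR)$ balls meet an earlier one. The remaining balls are disjoint, and any ball meets $O(1)$ of them. Hence $|S|=O(A(\RR))$.

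Take a grid of cells whose diameter is less than, but comparable to, that of the balls. Make every grid cell that meets a ball a node, by placing two fixed points in different children. Apply Theorem~\ref{thm:quad} to $S$ and these points. Each face of the result contains $O(1)$ points of $X$, so it is a deflated quadtree. Here $\mu\le|S|$. Inserting the points of $S$ one at a time shows that $N_Q\le\prod_{i\in S}O(t_i)$, where $t_i$ counts the balls of $S$ centered within $O(1)$ grid cells of $R_i$. The $n_c$ balls centered in a grid cell $c$ meet pairwise, so $\sum_i\log t_i=O(|S|+\sum_c\log n_c!)=O(A(\RR))$.

\section{Delaunay triangulations}\label{sec:del}

Now let $n\ge3$, and let each region be a point, a segment or a simple polygon in the plane, with at most $\kappa=O(1)$ \emph{corners}. We assume general position: no three corners are collinear, and no four corners of four different regions are cocircular. Then any realization can be made generic by an arbitrarily small perturbation that leaves the points at corners in place. The only corner of $R_0$ is $\infty$. We use two known results.

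\begin{description}
\item[(F1)] A compressed quadtree of a planar point set can be converted into its Delaunay triangulation in deterministic linear time~\cite{LM}. Hence so can its Z-order. Counting branches shows that $m$ points, named by their ranks in Z-order, have only $2^{O(m)}$ possible Delaunay triangulations.
\item[(F2)] Any $m$ semialgebraic sets of constant complexity in fixed dimension can be preprocessed in polynomial time so that, in $O(\log(2+m))$ time, we get a pointer to data precomputed for the subfamily containing a query point~\cite{CS}.
\end{description}

Let $\dk(p,q,r)$ be the open part of the extended plane to the left of the circle or line through $p,q,r$, traversed in this order. The condition $z\in\dk(p,q,r)$ is the positivity of the incircle determinant, which is alternating in the four points. An oriented triple is Delaunay if and only if its disk contains no point, not even $\infty$.

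We fix a realization $Y$ consisting of corners, and store $T=\DT(Y)$. A realization $X$ \emph{destroys} the at most $D$ triangles of $T\setminus\DT(X)$. By planarity we can order the vertices, starting with $0$, so that each has at most six earlier neighbors in $T$. The \emph{top} of a triangle of $T$ is its earliest vertex, and its \emph{base} is the opposite edge. Thus bases have finite endpoints, and \emph{each vertex lies on the base of at most $12$ triangles}.

\subsection{Sorting a subset}

We first show that the Z-order of a subset carries no more information than we can afford.

\begin{lemma}\label{lem:subset}
For any $W\subseteq\{1,\dots,n\}$, after polynomial preprocessing, $X_W$ can be sorted into Z-order in $O(|W|+K)$ time. In particular, it has $2^{O(|W|+K)}$ possible Z-orders.
\end{lemma}
\begin{proof}
We shift the dyadic grid generically, once for all $W$, and apply Lemma~\ref{lem:bucket} with distinct tokens. Then no degenerate cell is used in a cut, and a region that meets a ring meets its interior. We prove
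\begin{equation}\label{eq:subset}
\Lambda\le c\,(|W|+B+K)
\end{equation}
for an absolute constant $c$. Since $B\le1+c_2\Lambda/\theta$, taking $\theta\ge2cc_2$ then gives the lemma.

\emph{A product of realizations.}
We may ignore one-point regions. For every other $i\in W$, choose $k_i$ positions in $R_i$, in different rings, such that any selection of one position per region is generic together with $Y$. For each position $z$, choose a triangle $\Delta(z)\in T$ whose disk in $Y$ contains $z$.

Let $U$ be a uniformly random subset of $W$. A position $z$ of $i$ is \emph{good} if $i\in U$ and no vertex of $\Delta(z)$ other than $i$ is in $U$. This has probability at least $1/16$. Let $i$ have $k_i'$ good positions. Concavity gives $\log(1+k_i')\ge(k_i'/k_i)\log(1+k_i)$, so we can fix $U$ with
\[
\sum_i\log(1+k_i')\ge\frac1{16}\sum_i\log(1+k_i).
\]
Remove from $U$ the indices with $k_i'=0$. Consider the $\prod_{i\in U}k'_i$ realizations that use good positions on $U$ and agree with $Y$ elsewhere. To prove~\eqref{eq:subset}, it suffices to encode each such $X$ in $O(|W|+B+K)$ bits.

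\emph{The encoding.}
First record $\DT(X)$. It determines the set $V$ consisting of $U$ and the finite vertices of destroyed triangles, and $|V|\le|W|+3D$. Let $Q$ be the set $X_U$, with its points named by rank in Z-order rather than by index. Record how $Q$ interleaves with $Y_V$ and with the intervals of the rings. Record $\DT(Q\cup Y_V)$ and $\DT(Q)$, and mark the edges of $\DT(Q)$ that belong to $\DT(X)$. By (F1), these records take $O(|V|+B)$ bits. It remains to say which index has which rank.

We now know two copies of the plane graph that $\DT(X)$ induces on $U$, one named by indices and one by ranks. An isomorphism of connected plane graphs that preserves the cyclic orders is determined by the image of one directed edge. We mark such an edge in both copies of every nontrivial component, using $O(|U|)$ bits. So we only have to pair up the components.

For a component $\gamma$, choose $i\in\gamma$, and let $\Omega$ be the disk of $\Delta=\Delta(x_i)$ in $Y$. It contains no point of $Y$, so all points of $X$ in it belong to $Q$. The points in a disk induce a connected subgraph of the Delaunay triangulation, so they all belong to $\gamma$. In particular, different components have different triangles $\Delta$. If $i$ is a vertex of $\Delta$, let $v=i$. Otherwise no vertex of $\Delta$ has moved, $\Delta$ is destroyed, and we let $v$ be an endpoint of its base. In both cases $v\in V$, and at most $12$ components choose $v$.

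Shrinking $\Omega$ towards $y_v$ yields an edge of $\DT(Q\cup Y_V)$ from $y_v$ to $\gamma$. This edge identifies the ranked copy of $\gamma$. In the first case, $v$ itself identifies the indexed copy. In the second case, the same shrinking yields an edge of $\DT(X)$ from $v$ to $\gamma$, which identifies it. So for each $v\in V$ we record $O(1)$ edges at $v$, in $\DT(Q\cup Y_V)$ and in the subgraph of $\DT(X)$ induced by $V$. Both graphs are known and have degree sum $O(|V|)$. Hence this takes $O(|V|)$ bits.
\end{proof}

\subsection{Finding the destroyed triangles}

\paragraph{Sides and pinches.}
Let $bc$ be a base, lying in the triangles $(a,b,c)$ and $(a',c,b)$ of $T$. It has two \emph{sides}, $(a;b,c)$ and $(a';c,b)$, even if it is the base of only one of these triangles. For a side $\sigma=(a;b,c)$ put
\[
S_\sigma=\bigcup\{\dk(g,u,w): g\text{ a corner of }R_a,\ u\in R_b,\ w\in R_c\}.
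\]
This is a semialgebraic set of constant complexity. An index $l\notin\{a,b,c\}$, possibly $0$, \emph{threatens} $\sigma$ from $z\in R_l$ if $z\in S_\sigma$. Let $F_l(z)$ be the set of sides that $l$ threatens from $z$. A realization $X$ \emph{pinches} the base $bc$ if $x_{a'}\in\dk(x_a,u,w)$ for some $u\in R_b$ and $w\in R_c$.

\begin{lemma}\label{lem:side}
Let $s,s',u,w$ be generic positions of $a,a',b,c$, and let $z\in\dk(s,u,w)$.
\begin{enumerate}
\item[(i)] If $z=\infty$ or $z$ lies left of the directed line $uw$, then $z\in S_{(a;b,c)}$.
\item[(ii)] If $z$ lies right of $uw$, if $s'\notin\dk(s,u,w)$, and if neither $\dk(s,u,w)$ nor $\dk(s',w,u)$ contains $\infty$, then $z\in S_{(a';c,b)}$.
\end{enumerate}
Consequently, if $X$ destroys a triangle, then its base is pinched or has a side in some $F_l(x_l)$.
\end{lemma}
\begin{proof}
In (i), the closure of $\dk(z,u,w)$ is convex and does not contain $s$. So it misses a corner $g$ of $R_a$, which means that $z\in\dk(g,u,w)$.

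In (ii), the parts of the two disks to the right of $uw$ are caps over the same chord, so they are nested. The second has $s'$ on its boundary, so it contains the first. Now apply (i) to the other side.

For the consequence, suppose that the base is not pinched and that $0$ threatens neither side. By (i), neither disk contains $\infty$. Then (i) or (ii) applies to the point that lies in the disk of the destroyed triangle.
\end{proof}

\paragraph{Roles.}
To compare our costs with $K$, we need to realize many threats or pinches at once. Each vertex $v$ independently takes one of $\kappa+26$ \emph{roles}, uniformly at random. There is one role for each corner of $R_v$, and one for each of the at most $24$ sides whose base contains $v$. Two further roles are called \emph{fixed} and \emph{free}, and any remaining ones are unused.

A threat to $\sigma=(a;b,c)$, witnessed by $g,u,w$, requests the role $g$ for $a$ and the role $\sigma$ for $b$ and $c$. A pinch requests for $b$ and $c$ the role of one designated side of its base. The remaining vertices, namely $l$ for a threat and $a,a'$ for a pinch, are requested to be fixed or free, as specified in each proof. A request concerns four vertices, so it is \emph{granted} with probability $p=(\kappa+26)^{-4}$.

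Suppose that each fixed vertex has one prescribed position. Take granted threats to distinct sides, or granted pinches of distinct bases, no two of which share a free vertex. Their witnesses agree on every shared vertex. Since disks are open, one generic realization destroys all their triangles, with the vertices in corner roles exactly at their corners.

\begin{lemma}\label{lem:few}
Any positions $z_l\in R_l$ threaten $O(D)$ sides and pinch $O(D)$ bases.
\end{lemma}
\begin{proof}
Choose one threat for each threatened side, and request that $l$ be fixed at $z_l$. Some assignment of roles grants a fraction $p$ of the requests, and at most $3D$ sides belong to destroyed triangles. For pinches, request that $a$ and $a'$ be fixed.
\end{proof}

\begin{lemma}\label{lem:pinch}
After polynomial preprocessing, we can list the bases pinched by $X$ in $O(K)$ time.
\end{lemma}
\begin{proof}
Form a multigraph with an edge $aa'$ for each base that some realization pinches, and apply Lemma~\ref{lem:own}. Request that $a$ and $a'$ be free. A matching of granted edges corresponds to a set of edges of the triangles destroyed by a single realization. So there are at most $N2^{3D}$ such matchings, and $\sum_u\log(1+m_u)=O(K)$.

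For each $u$ with $m_u>0$, we use (F2) to find which of its owned edges can still be pinched, given $x_u$. They come grouped by their other endpoint $w$ into nonempty lists $E_{uw}$. Each list has its own precomputed structure (F2), which we query with $(x_u,x_w)$. The output has size $O(D)$ by Lemma~\ref{lem:few}, so it remains to show that
\[
\sum_{u,w}\log(1+|E_{uw}|)=O(K).
\]

Color the edges of $T$ with five colors so that the edges of each triangle differ. The pairs $aa'$ of one color can be drawn without crossings, each inside its two triangles. Hence the simple graph of all pairs has an orientation with out-degree at most $25$. The pairs directed from $u$ to $w$ contribute at most $25\sum_u\log(1+m_u)$.

The other pairs contribute at most $25\sum_w\log(1+|E_w|)$, where $E_w$ is a longest list $E_{uw}$. For an edge of $E_w$, request that its owner $u$ be fixed at $x_u$ and that $w$ be free. Let $e_w$ of these requests be granted. Any choice of at most one granted edge for each $w$ can be realized, so $\prod_w(1+e_w)\le N2^{3D}$. By concavity, the expectation of $\log(1+e_w)$ is at least $p\log(1+|E_w|)$. The bound follows.
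\end{proof}

\begin{lemma}\label{lem:threat}
In polynomial time we can find a set $C$ of $O(K)$ sides, a set $H_1$ of $O(D)$ nonzero indices, and a data structure with the following properties.
\begin{enumerate}
\item[(i)] $F_l(y_l)\subseteq C$ for all $l$, including $0$, and $F_l(z)\subseteq C$ for all $l\notin H_1$ and $z\in R_l$.
\item[(ii)] Given $X$, we can list all nonempty sets $F_l(x_l)\setminus C$ in $O(K)$ total time.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $C=\bigcup_lF_l(y_l)$. For $l=1,\dots,n$, choose $z_l\in R_l$ to maximize $s_l=|F_l(z_l)\setminus C|$, and add $F_l(z_l)$ to $C$. The maximum is found in the arrangement of the sets $S_\sigma$. Two applications of Lemma~\ref{lem:few} give $\sum_ls_l\le|C|=O(D)$. From now on
\begin{equation}\label{eq:shallow}
|F_l(z)\setminus C|\le s_l\qquad\text{for all }z\in R_l .
\end{equation}
So $H_1=\{l:s_l>0\}$ satisfies (i).

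Join each $l\in H_1$ to every side outside $C$ that it can threaten, and apply Lemma~\ref{lem:own} to this bipartite graph. We claim that $\sum_v\log(1+m_v)=O(K)$. Given the claim, we add to $C$ the $O(K)$ sides that own an edge. Then $l$ can threaten at most $m_l$ sides outside $C$, and (ii) follows from (F2) and~\eqref{eq:shallow}.

To prove the claim, fix a witness for each edge, request that $l$ be free, and fix any assignment of roles. It suffices to encode each matching $\{l_j\sigma_j\}$ of granted edges in $O(K)$ bits. Realize the matching by some $X$. Let $\Omega_j\subseteq S_{\sigma_j}$ be the disk in $X$ of the triangle of $\sigma_j$, and let $b_j$ be an endpoint of the base of $\sigma_j$. Then $\Omega_j$ contains $x_{l_j}$ and has $x_{b_j}$ on its boundary. It does not contain $\infty$, because $\sigma_j\notin C$. The indices $b_j$ and $l_j$ are all distinct, and the role of $b_j$ names $\sigma_j$. So we have to encode the pairs $(b_j,l_j)$.

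Record $\DT(X)$. Record the set of all $b_j$ as a subset of the vertices of destroyed triangles, and the set of all $l_j$ as a subset of $H_1$. Record the Z-order of these $O(D)$ points. By Lemma~\ref{lem:subset}, we have used $O(K)$ bits.

Say that two pairs \emph{conflict} if a point of one lies in the disk of the other. By~\eqref{eq:shallow} there are $O(D)$ conflicts. Color the pairs greedily with positive integers, so that conflicting pairs differ and a pair with $t$ conflicts has color at most $t+1$. Writing the color of every point in unary takes $O(D)$ bits. In the point set of one color, each pair is a Delaunay edge, since $\Omega_j$ contains only $x_{l_j}$. For each color, record this Delaunay triangulation and mark the pairs among its edges. By (F1), this takes $O(D)$ bits in total.
\end{proof}

\subsection{Algorithm}

\paragraph{Preprocessing phase.}
We build the structures of Lemmas~\ref{lem:pinch} and~\ref{lem:threat}. Let $H$ consist of the nonzero indices of the following three kinds:
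\begin{itemize}
\item the members of $H_1$;
\item the indices that the algorithm of Lemma~\ref{lem:pinch} reads on input $Y$;
\item the vertices $a,a',b,c$ of each base that is pinched by $Y$ or has a side in $C$.
\end{itemize}
Let $H^+$ consist of $H$, the index $0$, and the vertices of all triangles whose base has an endpoint in $H$. Both sets have size $O(K)$. We prepare Lemma~\ref{lem:subset} for $H^+\setminus\{0\}$.

\begin{lemma}\label{lem:cert}
Every generic realization $P$ that agrees with $Y$ on $H$ has $\DT(P)=T$.
\end{lemma}
\begin{proof}
The algorithm of Lemma~\ref{lem:pinch} runs identically on $P$ and $Y$, so they pinch the same bases. By Lemma~\ref{lem:threat}(i), $P$ threatens only sides in $C$. By Lemma~\ref{lem:side}, all vertices of destroyed triangles lie in $H\cup\{0\}$. Every other vertex keeps its entire star, so the same holds for the new triangles.

Not all triangles are destroyed, since that would give $P=Y$. If some are, take a directed edge $uw$ of a destroyed triangle $(u,w,z)$ whose reverse lies in a surviving triangle. Then $uw$ also lies in a new triangle $(u,w,z')$. All four points are placed as in $Y$. So $y_{z'}\notin\dk(y_u,y_w,y_z)$ and $y_z\notin\dk(y_u,y_w,y_{z'})$, which contradicts alternation.
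\end{proof}

\paragraph{Local sets.}
Given $X$, we \emph{mark} each triangle of $T$ whose base is pinched, has a side in $C$, or has a threatened side. This takes $O(K)$ time. By Lemma~\ref{lem:side}, every unmarked triangle belongs to $\DT(X)$.

For $\Delta\in T$, let $L(\Delta)$ consist of the four vertices $a,a',b,c$ of its base and all indices that threaten a side of this base outside $C$. An unmarked triangle has $|L(\Delta)|=4$. For a marked triangle $\Delta$, let $L^*(\Delta)$ be the union of $L(\Delta')$ over all $\Delta'$ within distance three of $\Delta$ in the dual graph of $T$. The dual graph has degree three, so by Lemma~\ref{lem:threat} these sets have total size $O(K)$.

\begin{lemma}\label{lem:local}
Let $\tau\in\DT(X)$ not be an unmarked triangle of $T$. Then the vertices of $\tau$ all lie in $H^+$, or all lie in one set $L^*(\Delta)$.
\end{lemma}
\begin{proof}
Let $b\notin H^+$ be a vertex of $\tau$. Let $P$ agree with $Y$ on $H$ and with $X$ elsewhere. A small perturbation of the points outside $H$ changes neither $\DT(X)$ nor the sets $L(\Delta)$. So, keeping the same marks, we may assume that $P$ is generic. Then $\DT(P)=T$ by Lemma~\ref{lem:cert}. In each triangle of $T$ at $b$, only the top can belong to $H$. In particular, the base has no side in $C$.

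Apply the map $z\mapsto1/(z-x_b)$ of the complex plane, and let $o$ be the image of $\infty$. We use the same names for the other points and their images. The set $\dk(x_b,u,w)$ becomes the open halfplane to the left of $uw$. So the neighbors of $b$ in a Delaunay triangulation become the vertices of the convex hull of all other points, in clockwise order.

The neighbors of $b$ in $T$ that are not in $H$ thus form a clockwise convex polygon $\Pi$, possibly with just two vertices. Its vertices are points of both $P$ and $X$. An edge $cc'$ of $\Pi$ is either a hull edge for $P$, or skips a single hull vertex $y_v$ with $v\in H$. Accordingly, it corresponds to one or two triangles of $T$ at $b$.

\emph{Claim: a hull vertex $z$ for $X$ that lies strictly left of $cc'$ belongs to $L(\Delta)$ for one of these triangles $\Delta$.}

Suppose first that $z$ lies in the disk, in $P$, of one of these triangles. Then the index of $z$ is one of the four vertices of its base, or it threatens a side of that base by Lemma~\ref{lem:side}(i) or (ii). In both cases the claim holds.

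Otherwise $cc'$ skips a vertex $v$, and $z$ lies in the closed triangle $c\,y_v\,c'$. Put $q=x_v$. We may assume that $z\neq q$. The vertex $v$ is the top of both triangles, so $(v;b,c)$ and $(v;c',b)$ are sides, and they are not in $C$. Hence $0$ threatens neither. By Lemma~\ref{lem:side}(i), $o$ lies to the right of $cq$ and $qc'$, and likewise of $cy_v$ and $y_vc'$. So the paths $c,q,c'$ and $c,y_v,c'$ turn clockwise around $o$ in steps of less than $\pi$, and they sweep the same angle.

If $o$ lies right of $cc'$, the triangle $c\,y_v\,c'$ lies within this angle. If $o$ lies left of $cc'$, the part outside the angle lies in the triangle $c\,o\,c'$. In that case $o$ is interior to the triangle $c\,q\,c'$, so the hull vertex $z$ is not in the triangle $c\,o\,c'$. Either way, $z$ lies within the angle. By symmetry, let it lie between the rays $oc$ and $oq$.

Being a hull vertex, $z$ is outside the triangle $o\,c\,q$, so it lies left of $cq$. Also, $o$ lies right of $cz$. In the original plane these two facts say that $z\in\dk(x_v,x_b,x_c)$ and that $z$ lies left of the line $x_bx_c$. By Lemma~\ref{lem:side}(i), $z$ threatens $(v;b,c)$. This proves the claim.

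The triangle $\tau$ corresponds to a hull edge $zz'$ for $X$. Let $c$ be a vertex of $\Pi$ that is extreme in the outer normal direction of $zz'$, and let $c^-c$ and $cc^+$ be the edges of $\Pi$ at $c$. Each of $z,z'$ is an endpoint of one of these two edges or lies strictly left of one. By the claim, all vertices of $\tau$ lie in the sets $L(\Delta)$ of the at most four consecutive triangles corresponding to the two edges.

It remains to see that one of these triangles is marked. If none is, then they all belong to $\DT(X)$, and their edges opposite $b$ form the path on the hull from $c^-$ through $c$ to $c^+$. This path contains $z$ and $z'$. If one of the two is $c^-$ or $c^+$, then the line $zz'$ passes through $c$, so the other is $c$. Hence $zz'$ has an endpoint in the interior of the path. Then $\tau$ is one of the unmarked triangles, a contradiction.
\end{proof}

\paragraph{Reconstruction phase.}
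We compute the marks and the sets $L^*(\Delta)$, and sort the finite points of $H^+$ by Lemma~\ref{lem:subset}. Each $L^*(\Delta)$ has only $O(1)$ members outside $H$. So one scan of the sorted list, followed by $O(1)$ insertions per set, sorts all these sets. Using (F1), we compute the Delaunay triangulations of $H^+$ and of every $L^*(\Delta)$. Their $O(K)$ triangles are the \emph{candidates}. By Lemma~\ref{lem:local}, they include every triangle of $\DT(X)$ that is not an unmarked triangle of $T$.

We number the vertices involved and group the candidates by directed edge with a radix sort. Suppose that $uw$ is known to be a directed edge of a missing triangle $(u,w,z)$ of $\DT(X)$. Every other candidate $(u,w,z')$ has $x_z$ in its disk, whereas the disk of $(u,w,z)$ is empty. So one pass of incircle tests over the candidates at $uw$ finds $z$.

We delete the marked triangles and fill the holes in this way, by a graph search that starts from their boundary edges. If all triangles are marked, then $n=O(K)$ and we start from a convex hull edge, found in linear time. Every step takes $O(K)$ time in total. Together with Theorem~\ref{thm:lower}, this proves the following.

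\begin{theorem}\label{thm:del}
Let $\RR$ consist of $n$ points, segments and simple polygons of constant size in general position, with arbitrary overlap. After polynomial preprocessing, the Delaunay triangulation of any generic realization can be reconstructed in $O(1+D+\log N)$ worst-case time. This is universally optimal among update algorithms.
\end{theorem}

\section{Conclusion}

We determined the reconstruction time of the compressed quadtree for every family of regions of constant complexity, and the update time of the Delaunay triangulation for polygons of constant size. Neither bound has an additive linear term.

Two questions remain. First, Lemma~\ref{lem:side} uses the corners of the regions, so Theorem~\ref{thm:del} does not give optimality for Euclidean disks. Enclosing each disk in a polygon gives time $O(1+D+\log N)$ for any fixed $\varepsilon>0$, but with $D$ and $N$ measured after enlarging the radii by a factor $1+\varepsilon$. We do not know whether the enlargement can be avoided. Second, we do not know whether $O(n\log n)$ preprocessing suffices for quadtrees of thin regions, or for Theorem~\ref{thm:del}.

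\end{document}
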